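\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\calC}{\mathcal C}
\newcommand{\calI}{\mathcal I}
\newcommand{\calL}{\mathcal L}
\newcommand{\calU}{\mathcal U}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dv}{\operatorname{div}}

\title[Uniqueness theorems in higher codimension]{The theorems of Alexandrov and Barbosa--do~Carmo in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazzeo, Pacard and Zolotareva gave a variational definition of constant mean curvature in higher codimension, and asked for compact embedded examples in Euclidean space other than spheres. We construct infinitely many in every dimension, already in codimension two. In $\RR^3$ they are torus knots bounding embedded minimal M\"obius bands. We then prove that round spheres are the only stable cycles, in any dimension and codimension, when volume is measured by a constant form. This is one of the two cases of a conjecture of Morgan and Salavessa. The proof uses the fourth variation, and we show that the second does not suffice.
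\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems single out the round sphere among the closed connected hypersurfaces of constant mean curvature (CMC) in Euclidean space. By Alexandrov \cite{Ale} it is the only embedded one, and by Barbosa and do Carmo \cite{BdC} it is the only stable one. Both theorems concern critical points of area under a volume constraint. They therefore make sense for a $k$-dimensional cycle $K\subset\RR^n$ of any codimension, once we say what volume $K$ encloses. Following Almgren \cite{A}, one may use the least volume $V(K)$ of a filling $Q$ of $K$. Following Salavessa \cite{S}, one may instead fix a constant $(k+1)$-form $\Omega$ and use $V_\Omega(K)=\int_Q\Omega$, which does not depend on the filling.

The first choice led Mazzeo, Pacard and Zolotareva \cite{MPZ} to say that $K=\del Q$ has \emph{constant mean curvature} $h$ when
\begin{equation}\label{cmc}
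H_Q=0,\qquad H_K=-h\,\nu ,
\end{equation}
where $H$ denotes the mean curvature vector and $\nu$ is the outward unit conormal of $Q$. They constructed small, almost round solutions in Riemannian manifolds. Their first open problem asks for compact embedded solutions in $\RR^n$ which are not spheres.

In this paper we show that the two classical theorems part ways in higher codimension. Alexandrov's theorem fails in every dimension, as soon as the codimension is two.

\begin{theorem}\label{T1}
For every $k\ge1$ and every sufficiently large integer $m$ there is a smooth, compact, embedded minimal hypersurface $Q_m\subset\RR^{k+2}$ whose boundary $K_m$ has constant mean curvature, with the following properties.
\begin{itemize}
\item[(i)] If $k=1$, then $K_m$ is the $(2,m)$ torus knot or link, and $Q_m$ is a M\"obius band for $m$ odd and an annulus for $m$ even.
\item[(ii)] If $k\ge2$, then $K_m$ is diffeomorphic to $S^1\times S^{k-1}$, and $Q_m$ is a domain in the regular part of $\{\operatorname{Im}(w\bar\zeta^m)=0\}\subset\CC^2\times\RR^{k-2}$.
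\end{itemize}
For each $k$, these include infinitely many connected CMC submanifolds, no two of which are similar.
\end{theorem}

Solutions of \eqref{cmc} are easy to find if $Q$ may be singular or noncompact. One can take the cone over a minimal submanifold of a sphere, or a strip of a helicoid. Examples of both kinds appear in \cite{MS}, and helicoidal strips also in \cite{GPT}. We know of no earlier non-flat solution with $Q$ smooth and compact. Ours are obtained by closing a helicoidal solution into a large ring, which is possible when the force along its axis vanishes. This is a balancing condition of the kind used in \cite{KKS,Kap}. Bent helicoids, without a boundary condition, were studied by Meeks and Weber \cite{MW}.

We turn to stability. Morgan and Salavessa \cite{MS} call $K$ \emph{stable} if its small perturbations with the same volume have no less area. They conjectured \cite[Conjecture 4.2]{MS} that round spheres are the only smooth stable submanifolds, both for $V$ and for $V_\Omega$. They proved this for $V_\Omega$ when $k=1$, and also treated decomposable forms $\Omega$. Salavessa \cite{S} had obtained a uniqueness theorem assuming parallel mean curvature and further hypotheses. We prove the conjecture for $V_\Omega$ in full, and without assuming smoothness.

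\begin{theorem}\label{T2}
Let $1\le k<n$, let $\Omega$ be a constant $(k+1)$-form on $\RR^n$, and let $K$ be a compactly supported integral $k$-cycle with $V_\Omega(K)\ne0$. If $K$ has nonnegative second variation for $V_\Omega$, then it is a stationary varifold in a round hypersphere. If $K$ is stable for $V_\Omega$, then it is a multiple of a round $k$-sphere.
\end{theorem}

When $n=k+1$, the first conclusion is already the theorem of Barbosa and do Carmo. Their argument moves $K$ in the direction of its mean curvature, which in higher codimension produces a term of the wrong sign. We use instead the radial maps $x\mapsto e^{t\,a\cdot x}x$, with a choice of origin in the manner of Reilly's eigenvalue estimate \cite{R}. The terms of order $t^2$ confine $K$ to a hypersphere, and those of order $t^4$ confine it to a $(k+1)$-plane. The same argument applies to Almgren's volume for two classes of fillings, and the passage to fourth order cannot be avoided.

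\begin{theorem}\label{T3}
{\rm (i)} Let $K\neq0$ be stable for $V$. If $K$ has a filling calibrated by a constant form, or if $K$ is the link of an area-minimizing cone, then $K$ is a multiple of a round sphere.

{\rm (ii)} The equilateral torus in $S^5\subset\CC^3$ and the Clifford product $S^3\times S^3\subset\RR^8$ have nonnegative second variation for $V$, but are not stable. The same holds for the torus and $V_\Omega$, with $\Omega=\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3)$.
\end{theorem}

Part (i) covers complex, special Lagrangian, associative, coassociative and Cayley fillings. We do not settle the conjecture for $V$ with an arbitrary filling.

The paper is organized as follows. Section 2 fixes notation, computes the effect of radial maps, and inverts the linearization of \eqref{cmc} at a helicoidal strip. Theorem \ref{T1} is proved in Section 3, by a perturbation argument when $k=1$ and by a variational one when $k\ge2$. Theorems \ref{T2} and \ref{T3} are proved in Section 4. Several calculations are placed in two appendices, and we end with some problems.

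\section{Preliminaries}

We first make the two notions of stability precise. We then collect the formul\ae\ for radial maps and for helicoids on which the rest of the paper relies.

\subsection{Volumes and stability}
The mean curvature vector is the trace of the second fundamental form, and $|K|$ denotes area, or mass. If $Q$ is a compact minimal submanifold of a Riemannian manifold, $K=\del Q$, and $Z$ is a vector field, the first variation formula gives
\begin{equation}\label{first}
\int_K\dv_KZ-h\int_Q\dv_QZ=-\int_K (H_K+h\nu)\cdot Z .
\end{equation}

A \emph{cycle} means a compactly supported integral $k$-cycle in $\RR^n$, with orientation $\vec K$ and mass measure $\|K\|$. Filling by a cone, we see that for any choice of origin
\[
V_\Omega(K)=\frac1{k+1}\int\Omega(x\wedge\vec K)\,d\|K\| .
\]
The isoperimetric ratios
\[
\calI(K)=|K|\,V(K)^{-\frac k{k+1}},\qquad \calI_\Omega(K)=|K|\,|V_\Omega(K)|^{-\frac k{k+1}}
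\]
are invariant under dilations. Any small perturbation can be made volume preserving by a dilation, so stability in the sense of \cite{MS} implies the first property below, which is all that we use.

\begin{definition}
The cycle $K$ is \emph{stable} for $V$ if, for every smooth family of diffeomorphisms $F_t$ with $F_0=\mathrm{Id}$, we have $\calI((F_t)_\#K)\ge\calI(K)$ when $|t|$ is small. It has \emph{nonnegative second variation} if $\calI((F_t)_\#K)\ge\calI(K)-o(t^2)$ for every such family. For $V_\Omega$, replace $\calI$ by $\calI_\Omega$.
\end{definition}

\subsection{Radial deformations}
We write $\av{\cdot}$ for the average with respect to $\|K\|$ and $\nabla$ for the tangential gradient. The position vector splits as $x=x^T+x^\perp$ into parts tangent and normal to $K$. All of these are defined $\|K\|$-almost everywhere.

\begin{lemma}\label{radial}
Let $f$ be smooth and $\calC^1$ small near the support of $K$, and let $F(x)=e^{f(x)}x$. Put $p=\Omega(x\wedge\vec K)/\langle\Omega(x\wedge\vec K)\rangle$. Then $G(f):=\log\big(\calI_\Omega(F_\#K)/\calI_\Omega(K)\big)$ is given by
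\begin{equation}\label{G}
G(f)=\log\av{e^{kf}\sqrt{(1+x\cdot\nabla f)^2+|x^\perp|^2|\nabla f|^2}}-\frac k{k+1}\log\av{p\,e^{(k+1)f}} .
\end{equation}
\end{lemma}

\begin{proof}
Write $\vec K=e_1\wedge\dots\wedge e_k$ with the $e_i$ orthonormal. Since $dF(e_i)=e^f(e_i+f_ix)$, where $f_i=df(e_i)$, we have
\[
dF(\vec K)=e^{kf}\Big((1+x\cdot\nabla f)\,\vec K+\sum_if_i\,e_1\wedge\dots\wedge x^\perp\wedge\dots\wedge e_k\Big),
\]
with $x^\perp$ in the $i$th place. The summands are orthogonal, which gives the first term. For the second, note that $F(x)\wedge dF(\vec K)=e^{(k+1)f}x\wedge\vec K$.
\end{proof}

\subsection{The linearization at a helicoidal strip}
Use coordinates $(w,z)$ on $\RR^3=\CC\times\RR$. The helicoid and its unit normal are
\[
X(s,t)=(\sinh s\;e^{it},\,t),\qquad N(s,t)=\frac{(ie^{it},\,-\sinh s)}{\cosh s},
\]
and the induced metric is $\cosh^2s\,(ds^2+dt^2)$. Let $\Sigma_\sigma$ be the strip $|s|\le\sigma$. Along the helix $s=\sigma$, let $e$ be the unit tangent and $\nu=(e^{it},0)$ the conormal, and let a prime denote the arclength derivative $(\cosh\sigma)^{-1}\del_t$. Then
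\begin{equation}\label{frenet}
e'=-\kappa\nu,\quad \nu'=\kappa e+\tau N,\quad N'=-\tau\nu,\qquad
\kappa=\frac{\sinh\sigma}{\cosh^2\sigma},\quad\tau=\frac1{\cosh^2\sigma}.
\end{equation}
Thus every $\Sigma_\sigma$ solves \eqref{cmc}, with $h=\kappa$.

Deform $\Sigma_\sigma$ with a velocity which is the sum of $uN$ and of a field tangent to the rulings, the latter being equal to $f\nu$ on $s=\sigma$. Let $h$ vary with velocity $\dot h$. The derivative of the scalar mean curvature is the Jacobi operator
\[
Ju=\cosh^{-2}s\,\big(u_{ss}+u_{tt}+2\cosh^{-2}s\;u\big).
\]
We show in Appendix 1 that the derivative of $H_K+h\nu$ on $s=\sigma$ is $(L^\parallel+\dot h)\,\nu+L^\perp N$, where
\begin{equation}\label{lin}
L^\parallel=f''-2\tau u'+(\kappa^2-\tau^2)f,\qquad
L^\perp=u''+2\tau f'-\tau^2u+\kappa\,\del_\nu u .
\end{equation}

We shall preserve two symmetries of the strip,
\begin{equation}\label{sym}
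(w,z)\mapsto(w,z+\pi),\qquad (w,z)\mapsto(\bar w,-z).
\end{equation}
They act by $(s,t)\mapsto(-s,t+\pi)$ and $(s,t)\mapsto(s,-t)$, and both reverse $N$. Accordingly, let $\calU^{j,\alpha}$ be the space of $\calC^{j,\alpha}$ functions on $[-\sigma,\sigma]\times\RR$ such that
\[
u(-s,t+\pi)=u(s,-t)=-u(s,t).
\]
Let $\calC^{j,\alpha}_{\rm ev}$ and $\calC^{j,\alpha}_{\rm odd}$ consist of the even and the odd $2\pi$-periodic functions of $t$. Let $\calC^{2,\alpha}_\perp\subset\calC^{2,\alpha}_{\rm ev}$ be the subspace orthogonal to $1$ and $\cos t$.

\begin{lemma}\label{iso}
If $\sigma>1$, the operator
\[
(u,f,\dot h,\lambda)\longmapsto\big(Ju,\ L^\parallel+\dot h-\lambda\cos t,\ L^\perp\big)
\]
is an isomorphism from $\calU^{2,\alpha}\times\calC^{2,\alpha}_\perp\times\RR^2$ onto $\calU^{0,\alpha}\times\calC^{0,\alpha}_{\rm ev}\times\calC^{0,\alpha}_{\rm odd}$.
\end{lemma}

\begin{proof}
The operator is a compact perturbation of
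\[
\big(\cosh^{-2}s\,(u_{ss}+u_{tt}),\ f''+\dot h-\lambda\cos t,\ u''|_{s=\sigma}\big).
\]
This one is invertible. Indeed, its second component determines $(f,\dot h,\lambda)$, its third determines the odd function $u|_{s=\sigma}$ and by symmetry $u|_{s=-\sigma}$, and a Dirichlet problem then determines $u$. So the index is zero, and it suffices to prove injectivity.

Expand an element of the kernel as $u=\sum_{j\ge1}u_j(s)\sin jt$ and $f=\sum_{j\ge2}a_j\cos jt$. The constant mode gives $\dot h=0$. For $j\geq1$,
\[
\del_s^2u_j=(j^2-2\cosh^{-2}s)\,u_j,\qquad u_j(-s)=(-1)^{j+1}u_j(s).
\]
The solutions with this parity are the multiples of one function $\phi_j$, which is positive for $s>0$. Indeed $\phi_1=1/\cosh s$, while for $j\ge2$ the potential is positive. Put $\Lambda_j=\del_s\phi_j(\sigma)/\phi_j(\sigma)$. By \eqref{lin}, the $j$th Fourier coefficients of $-\tau^{-1}(L^\parallel,L^\perp)$ are obtained by applying to $(a_j,u_j(\sigma))$ the matrix
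\[
M_j=\begin{pmatrix}j^2-1+2\tau&2j\sqrt\tau\\ 2j\sqrt\tau& j^2+\tau-\Lambda_j\tanh\sigma\end{pmatrix}.
\]

For $j=1$ we have $a_1=0$, and the lower right entry equals $2$. Hence $u_1=0$, and then $\lambda=0$.

For $j\ge2$, the Wronskian $\del_s\phi_j\sinh js-j\phi_j\cosh js$ is nonpositive at $s=0$ and decreasing for $s>0$. So $\Lambda_j\le j\coth j\sigma\le j\coth\sigma$. Since $\sigma>1$ gives $\tau<\frac12$,
\begin{align*}
\det M_j&\ge(j^2-1+2\tau)(j^2-j+\tau)-4j^2\tau\\
&=(j+1)\big(j(j-1)^2-(j+1)\tau\big)+2\tau^2>0 .
\end{align*}
Hence $a_j=0$ and $u_j=0$.
\end{proof}

\section{Construction of compact constant mean curvature submanifolds}

We now prove Theorem \ref{T1}. It is convenient to bend the ambient metric and leave the helicoid in place.

\subsection{Approximate solutions}
Use coordinates $(w,z,\eta)$ on $\CC\times\RR\times\RR^{k-1}$. Put $\xi=\operatorname{Re}w$ if $k=1$, and $\xi=\eta_1$ if $k\ge2$. On the region $1+\e\xi>0$, consider the metric
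\[
g_\e=|dw|^2+|d\eta|^2+(1+\e\xi)^2dz^2 .
\]
For $\e>0$, regard $\e^{-1}+\xi$ and $\e z$ as polar coordinates in a plane. This identifies the quotient of the region by $z\mapsto z+2\pi/\e$ isometrically with an open subset of $\RR^{k+2}$. It is therefore enough to find solutions of \eqref{cmc} for $g_\e$ which have period $2\pi/\e$ in $z$. Since $g_0$ is the Euclidean metric, periodic Euclidean solutions serve as approximate solutions when $\e$ is small.

\subsection{The balancing argument}
Here $k=1$. Both maps \eqref{sym} are isometries of $g_\e$. Let $\sigma_0>1$ be the positive solution of
\[
\sigma_0\tanh\sigma_0=1 .
\]
We first solve \eqref{cmc} up to a one-dimensional defect.

\begin{proposition}\label{defect}
For $(\sigma,\e)$ near $(\sigma_0,0)$ there are a $\calC^{2,\alpha}$ strip $Q_{\sigma,\e}$ invariant under \eqref{sym}, and constants $h$ and $\lambda$, all depending smoothly on $(\sigma,\e)$, such that with respect to $g_\e$
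\[
H_Q=0,\qquad H_K+h\nu=\lambda\cos t\;\nu\quad\text{on the boundary curve near }s=\sigma .
\]
When $\e=0$ we have $Q_{\sigma,0}=\Sigma_\sigma$, $h=\kappa$ and $\lambda=0$.
\end{proposition}

\begin{proof}
We use the spaces of Lemma \ref{iso} on the fixed strip $|s|\le\sigma_0$. Let $\chi$ be smooth, with $\chi=0$ for $s\le0$ and $\chi=1$ near $\sigma_0$. For small $u$ and $f$, set
\begin{gather*}
Y(s,t)=X(\tilde s,t)+u(s,t)\,N(\tilde s,t),\\
\tilde s=\frac\sigma{\sigma_0}\,s+\frac{\chi(s)f(t)-\chi(-s)f(t+\pi)}{\cosh\sigma}.
\end{gather*}
This immersion is equivariant under \eqref{sym}. Associate to $(u,f,h,\lambda)$ its scalar mean curvature for $g_\e$, together with the components of $H_K+(h-\lambda\cos t)\nu$ on $s=\sigma_0$ along its conormal and its normal. By equivariance, this defines a smooth map into $\calU^{0,\alpha}\times\calC^{0,\alpha}_{\rm ev}\times\calC^{0,\alpha}_{\rm odd}$, depending smoothly on $(\sigma,\e)$. When $\e=0$ it vanishes at $(0,0,\kappa,0)$. For $\sigma=\sigma_0$ its differential there is the operator of Lemma \ref{iso}, so the implicit function theorem applies.
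\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $k=1$]
Let $\bar Q$ be the quotient of $Q_{\sigma,\e}$ by $z\mapsto z+\pi$. It is a compact M\"obius band, whose boundary $\bar K$ is parametrized by $0\le t\le2\pi$. The field $Z=\del_\xi$ descends to the quotient, and the Lie derivative of $g_\e$ along $Z$ is $2\e(1+\e\xi)\,dz^2$. Thus \eqref{first} reads
\begin{equation}\label{bal}
\e\,\Phi(\sigma,\e)=-\lambda\int_{\bar K}\cos t\;g_\e(\nu,Z),
\end{equation}
where
\[
\Phi(\sigma,\e)=\int_{\bar K}(1+\e\xi)\,|\nabla^{\bar K}z|^2-h\int_{\bar Q}(1+\e\xi)\,|\nabla^{\bar Q}z|^2 .
\]
The function $\Phi$ is continuous. At $\e=0$ the integral in \eqref{bal} equals $\pi\cosh\sigma\neq0$, and
\[
\Phi(\sigma,0)=\frac{2\pi}{\cosh\sigma}-2\pi\sigma\kappa=\frac{2\pi}{\cosh\sigma}\,(1-\sigma\tanh\sigma).
\]
This changes sign at $\sigma_0$. Hence for each small $\e>0$ there is a $\sigma$ near $\sigma_0$ with $\Phi(\sigma,\e)=0$. By \eqref{bal} we then have $\lambda=0$, so \eqref{cmc} holds on one boundary curve, and by symmetry on the other.

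The solution is smooth. Indeed, if $Q$ is $\calC^{j,\alpha}$, the equation $H_K=-h\nu$ shows that $K$ is $\calC^{j+1,\alpha}$, and then so is $Q$ by Schauder theory.

The band $\bar Q$ is embedded and isotopic to the quotient of $\Sigma_{\sigma_0}$, because it is $\calC^1$ close to it. Take $\e=2/m$, so that $2\pi/\e=m\pi$. The $m$-fold cover of $\bar Q$ is then an embedded band in $\RR^3$ which makes $m$ half twists about a round circle. Its boundary is the $(2,m)$ torus knot or link, and different values of $m$ give different isotopy types.
\end{proof}

\begin{remark}
No disc would do, in any $\RR^n$. If a minimal disc satisfies \eqref{cmc}, its conjugate disc equals $c-e/h$ on the boundary, where $c$ is constant and $e$ is the unit tangent of $K$, and it has conormal $-e$. It is thus a free boundary minimal disc in a ball, and such discs are flat by \cite{FS}.
\end{remark}

\subsection{The variational argument}
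Now let $k\ge2$, so that $\xi=\eta_1$. Consider the hypersurface
\[
\mathcal H=\{(ye^{it},t,\eta)\ :\ t\in\RR,\ (y,\eta)\in\RR^k,\ 1+\e\eta_1>0\}.
\]
The metric induced on it by $g_\e$ is
\[
dy^2+|d\eta|^2+\rho_\e^2\,dt^2,\qquad \rho_\e=\sqrt{y^2+(1+\e\eta_1)^2}.
\]
For a bounded smooth domain $E\subset\RR^k$, let $Q_E\subset\mathcal H$ be the region where $(y,\eta)\in E$. The map $(w,z,\eta)\mapsto(e^{2it_0}\bar w,2t_0-z,\eta)$ is an isometry of $g_\e$. It preserves $Q_E$, and its fixed point set is the slice $t=t_0$ of $\mathcal H$. So the mean curvature vectors of $Q_E$ and $K=\del Q_E$ are tangent to the slices. It follows that $Q_E$ is minimal and that
\[
H_K=-\big(\dv_{\del E}\nu+\del_\nu\log\rho_\e\big)\,\nu .
\]
We need a domain $E$ for which this weighted mean curvature is constant.

For bounded sets of finite perimeter and positive measure in $\RR^k$, put
\[
A_\e(E)=\int_{\del^*E}\rho_\e,\qquad V_\e(E)=\int_E\rho_\e,\qquad I_\e=A_\e\,V_\e^{-\frac k{k+1}} .
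\]
Define $A_*$, $V_*$ and $I_*$ in the same way with the weight $|y|$. Let $B_r$ be the ball of radius $r$ about the origin, and let $\gamma=I_*(B_1)$. Call $E$ \emph{even} if it is invariant under $y\mapsto-y$. Rotating an even set about $\{y=0\}$ produces a set in $\RR^{k+1}$ with perimeter $\pi A_*$ and volume $\pi V_*$. The isoperimetric inequality therefore gives $I_*\ge\gamma$ on even sets.

\begin{lemma}\label{gap}
There is $a>0$ such that $I_0(B_a)<\gamma$. For every $\gamma'<\gamma$ there is $C$ such that all even sets with $I_0(E)\le\gamma'$ satisfy $C^{-1}\le V_0(E)\le C$.
\end{lemma}

\begin{proof}
The first statement is a calculation, given in Appendix 2. For the second, note that $\rho_0\ge1$ and $|\nabla\rho_0|\le\rho_0$. The Sobolev inequality for the function $\rho_01_E$ gives
\[
c\,V_0^{\frac{k-1}k}\le A_0+V_0\le\gamma'V_0^{\frac k{k+1}}+V_0 ,
\]
which bounds $V_0$ from below. Next, $0\le\rho_0-|y|\le1$, so the odd primitive of $\rho_0-|y|$ is at most $\rho_0$ in absolute value. The divergence theorem gives $V_0-V_*\le A_0$. Also $\gamma V_*^{k/(k+1)}\le A_*\le A_0$. Hence
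\[
\Big(1-(\gamma'/\gamma)^{\frac{k+1}k}\Big)V_0\le V_0-V_*\le\gamma'V_0^{\frac k{k+1}},
\]
which bounds $V_0$ from above.
\end{proof}

\begin{lemma}\label{minimizer}
There are $D>0$ and $L>D+1$ such that, for all small $\e\ge0$, the minimum of $I_\e$ over the even subsets of $B_L$ is attained by a set $E_\e\subset B_D$. The quantities $A_\e(E_\e)$ and $V_\e(E_\e)$ are bounded above and below by positive constants. Moreover, every minimizer $E$ satisfies
\begin{equation}\label{almost}
A_\e(E)\le A_\e(E')+C\,V_\e(E\triangle E')\qquad\text{for all }E'\subset B_L .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\gamma'$ with $I_0(B_a)<\gamma'<\gamma$, and let $L>a$ be arbitrary for the moment. All constants below are independent of $L$, provided that $\e$ is small in terms of $L$.

On $B_{L+1}$ the quotient $\rho_\e/\rho_0$ is close to $1$, and $|\nabla\log\rho_\e|\le1$. So any even $E\subset B_L$ with $I_\e(E)\le I_\e(B_a)$ has $I_0(E)\le\gamma'$. By Lemma \ref{gap} and the direct method, a minimizer $E$ exists, and $V_\e(E)$, $V_\e(E)^{-1}$ and $A_\e(E)$ are bounded.

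If $E'\subset B_L$ is even, then
\[
A_\e(E')\ge A_\e(E)\left(\frac{V_\e(E')}{V_\e(E)}\right)^{\frac k{k+1}}\ge A_\e(E)\min\Big(1,\frac{V_\e(E')}{V_\e(E)}\Big),
\]
which gives \eqref{almost} with $C=A_\e(E)/V_\e(E)$. For general $E'$, apply this to the even extensions of the two halves of $E'$ and take the average.

Let $x=(y,\eta)$ lie in the support of $E$, and let $v(r)$ be the Lebesgue measure of $E\cap B_r(x)$. Use $E'=E\setminus B_r(x)$ in \eqref{almost}. The weight varies by a bounded factor on $B_1(x)$, so the isoperimetric inequality gives $v^{(k-1)/k}\le C(v'+v)$ for almost all $r\le1$. For small $r$ the last term can be absorbed, and integration gives $v(1)\ge c>0$. In particular $V_\e(E)\ge c\,\rho_\e(x)\ge c\,|y|$, so $|y|$ is bounded on the support. It also follows that the support is covered by a bounded number of balls of radius $2$.

The projection of the support to each $\eta_j$ axis is an interval. Otherwise $E$ would be the union of two even sets at positive distance, and one of them would have a smaller ratio, since $v\mapsto v^{k/(k+1)}$ is strictly subadditive. We conclude that $E$ lies in a ball of radius $D/2$ about a point $(0,\eta^0)\in \bar B_L$, with $D$ independent of $L$.

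Now fix $L=D+a+1$, and consider the homothety
\[
\varphi(x)=\frac{x-(0,\eta^0)}{1+\e\eta_1^0}.
\]
It satisfies $\rho_\e\circ\varphi=\rho_\e/(1+\e\eta^0_1)$, so it preserves $I_\e$. For small $\e$, the set $E_\e=\varphi(E)$ is a minimizer contained in $B_D$. The lower bound for its perimeter follows from that for its volume.
\end{proof}

To prove that $E_\e$ is smooth in every dimension we use two known results. In both, $P$ denotes Euclidean perimeter.

\smallskip
\noindent(a) \emph{Almost minimizers} \cite{Tam}. Suppose that $P(E;B)\le P(E';B)+Cr^k$ whenever $E\triangle E'$ is compactly contained in a ball $B$ of radius $r\le r_0$. Then $\del E$ is $\calC^{1,\alpha}$ outside a closed set of dimension at most $k-8$, at whose points the tangent cones are area-minimizing and not flat. If uniformly bounded sets $E_i$ satisfy this condition uniformly, and converge in $L^1$ to a smooth domain $E$, then $\del E_i$ is regular for large $i$ and converges to $\del E$ in $\calC^1$.

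\smallskip
\noindent(b) \emph{Schwarz symmetrization} \cite{BCF}, see also \cite{Dom}. Let $E^s$ be obtained by replacing each slice $\{\eta:(y,\eta)\in E\}$ by the centered ball of the same measure. Then $P(E^s;U\times\RR^{k-1})\le P(E;U\times\RR^{k-1})$ for every Borel set $U\subset\RR$. Suppose that equality holds for an open interval $U$. Suppose also that over $U$ the set $E^s$ is smooth, has nonempty slices, and has normal almost nowhere parallel to the $y$ axis. Then $E$ is a translate of $E^s$ over $U$.

\begin{proposition}\label{smooth}
For small $\e$, the set $E_\e$ is a smooth domain whose boundary has constant weighted mean curvature. The boundary of each of its components is diffeomorphic to $S^{k-1}$.
\end{proposition}

\begin{proof}
The weights are uniformly Lipschitz and positive on $B_L$. Hence \eqref{almost} implies the condition in (a), uniformly for all minimizers contained in $B_D$.

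It suffices to argue along a subsequence of an arbitrary sequence $\e_i\to0$. We may assume that $E_{\e_i}$ converges in $L^1$ to a set $E\subset B_D$. By lower semicontinuity, $E$ minimizes $I_0$ among the even subsets of $B_L$. The weight $\rho_0$ depends only on $y$. So by (b) the set $E^s\subset B_D$ is a minimizer too, and equality holds in (b) for all $U$.

The singular set of $\del E^s$ is invariant under $O(k-1)$. Orbits off the axis have dimension $k-2$, so it lies on the axis, and it is empty if $k<8$. For $k\ge8$, the only $O(k-1)$-invariant minimal cone is the hyperplane $y=0$. So $\del E^s$ has no singular points.

A regular minimizer contained in $B_D$ is critical for $I_\e$ under even variations. By symmetry it is critical under all variations. Its boundary therefore has constant weighted mean curvature
\begin{equation}\label{h}
h=\frac k{k+1}\,\frac{A_\e}{V_\e},
\end{equation}
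and is real analytic. In particular this applies to $E^s$.

The components of $E^s$ lie over finitely many intervals with disjoint closures. Each is bounded by a connected hypersurface of revolution which meets the axis, that is, by a sphere. By analyticity the normal is almost nowhere parallel to the axis. By (b), $E$ is obtained by translating these components in the $\eta$ directions, so $E$ is smooth. By (a), $\del E_{\e_i}$ is regular and $\calC^1$ close to $\del E$ for large $i$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $k\ge2$]
Take $\e=1/m$, and let $E$ be a component of $E_\e$. Then $Q_E$ solves \eqref{cmc} and has period $2\pi m$. In Euclidean coordinates its quotient is
\[
Q_m=\big\{\big(ye^{it},\ (m+\eta_1)e^{it/m},\ \eta_2,\dots,\eta_{k-1}\big)\ :\ (y,\eta)\in\bar E,\ t\in\RR/2\pi m\mathbb Z\big\}.
\]
The second coordinate $\zeta$ determines $t$ and $\eta_1$, so this is an embedding of $S^1\times\bar E$. Moreover $w\bar\zeta^m$ is real and $\zeta\ne0$. Finally, $h$ is bounded below by \eqref{h} and Lemma \ref{minimizer}. So the similarity invariant $h\cdot\operatorname{diam}K_m$ tends to infinity with $m$.
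\end{proof}

\section{Classification of stable cycles}

In this section we expand the function $G$ of Lemma \ref{radial}, first to second and then to fourth order.

\subsection{The second variation}

\begin{proposition}\label{second}
Suppose that $K$ has nonnegative second variation for $V_\Omega$. After a translation and a dilation, $|x|=1$, $x^T=0$ and $p=1$ almost everywhere, and
\begin{equation}\label{eigen}
\av{\nabla\phi\cdot\nabla g}=k\av{\phi\,g}\qquad\text{for all linear $\phi$ and all smooth $g$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi_K$ be the orthogonal projection onto the tangent plane of $K$. The matrix $k\,\mathrm{Id}+\av{\pi_K}$ is positive definite, so we can choose the origin in such a way that
\begin{equation}\label{center}
\av{kx+x^T}=0 .
\end{equation}

The derivative of $G(tf)$ at $t=0$ must vanish. This says that
\begin{equation}\label{EL}
\av{kf+x\cdot\nabla f}=k\av{pf}\qquad\text{for every smooth }f .
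\end{equation}
Applied to the function $e^{ktf}$, this identity gives $\langle e^{ktf}(1+t\,x\cdot\nabla f)\rangle=\langle p\,e^{ktf}\rangle$. The first average in \eqref{G}, evaluated at $tf$, is therefore
\[
\av{p\,e^{ktf}}+\frac{t^2}2\av{|x^\perp|^2|\nabla f|^2}+\mathcal O(t^3).
\]
Since $\av p=1$, we obtain $G(tf)=\frac12t^2q(f)+\mathcal O(t^3)$, where
\[
q(f)=\av{|x^\perp|^2|\nabla f|^2}-k\big(\av{pf^2}-\av{pf}^2\big).
\]
By hypothesis $q\ge0$.

By \eqref{center} and \eqref{EL}, the coordinate functions satisfy $\av{px_i}=0$. Taking $f=|x|^2$ in \eqref{EL} gives $k\av{p|x|^2}=\av{k|x|^2+2|x^T|^2}$. As $\sum_i|\nabla x_i|^2=k$, we find
\[
0\le\sum_{i=1}^nq(x_i)=k\av{|x^\perp|^2}-\av{k|x|^2+2|x^T|^2}=-(k+2)\av{|x^T|^2}.
\]
So $x^T=0$ almost everywhere, and $q(x_i)=0$ for each $i$. Then \eqref{EL} gives $p=1$.

The function $|x|^2$ now has zero tangential gradient, so $q(|x|^2)\ge0$ says that its variance vanishes. Thus $|x|$ is a positive constant, which we scale to $1$. At this point $q(f)=\av{|\nabla f|^2}-k\av{f^2}+k\av f^2$. A null vector of a nonnegative quadratic form lies in its kernel. Since $\av{x_i}=0$, this is \eqref{eigen}.
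\end{proof}

Equation \eqref{eigen} says that $K$ has generalized mean curvature $-kx$, so that it is stationary in the unit sphere. This is the first assertion of Theorem \ref{T2}.

\subsection{The fourth variation}
Under the conclusions of Proposition \ref{second}, formula \eqref{G} becomes
\begin{equation}\label{G0}
G(f)=\log\av{e^{kf}\sqrt{1+|\nabla f|^2}}-\frac k{k+1}\log\av{e^{(k+1)f}} .
\end{equation}
The quadratic part of $G$ vanishes on linear functions, so
\[
G(t\,a\cdot x)=q_3(a)\,t^3+q_4(a)\,t^4+\mathcal O(t^5)
\]
for certain homogeneous polynomials $q_3$ and $q_4$ on $\RR^n$. Let $\Pi=\pi_K+x\otimes x$ be the orthogonal projection onto the tangent plane of the cone over $K$.

\begin{lemma}\label{fourth}
The mean of $q_4$ for the standard Gaussian measure on $\RR^n$ is
\[
-\frac k4\av{\big|\Pi-\av\Pi\big|^2},
\]
where $|\cdot|$ is the Hilbert--Schmidt norm.
\end{lemma}

The calculation, which uses only \eqref{G0}, \eqref{eigen} and the fact that $K$ lies in the unit sphere, is in Appendix 2.

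\begin{proof}[Proof of Theorem \ref{T2}]
Let $K$ be stable. Then $G(t\,a\cdot x)+G(-t\,a\cdot x)\ge0$ for small $t$, so $q_4(a)\ge0$ for all $a$. By Lemma \ref{fourth}, $\Pi$ is almost everywhere the projection onto one fixed $(k+1)$-plane. Since $\Pi x=x$, the cycle $K$ is supported in the unit sphere of this plane. By the constancy theorem it is a multiple of that sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (i)]
Suppose that a filling of $K$ is calibrated by a constant form $\Omega$. Then $|V_\Omega|\le V$ on all cycles, with equality at $K$. Thus
\begin{equation}\label{compare}
\calI_\Omega\ge\calI,\qquad\calI_\Omega(K)=\calI(K).
\end{equation}
So $K$ is stable for $V_\Omega$, and Theorem \ref{T2} applies.

Suppose instead that $K$ is the link of an area-minimizing cone. It is then stationary in the unit sphere, so \eqref{eigen} holds. Its image under $x\mapsto e^fx$ bounds a portion of the same cone. This portion is minimizing and has volume $\frac1{k+1}|K|\langle e^{(k+1)f}\rangle$. So the change in $\log\calI$ is exactly \eqref{G0}, and the preceding proof applies.
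\end{proof}

\subsection{Cycles with nonnegative second variation}
Let $K$ be a smooth closed oriented minimal submanifold of the unit sphere, with second fundamental form $B$ in the sphere. Let $\calL$ be the self-adjoint operator on its normal bundle in the sphere with quadratic form $\av{|\nabla^\perp u|^2-|B\cdot u|^2}$. The second variation of area in the sphere is given by $\calL-k$.

\begin{proposition}\label{cones}
Suppose that $k\ge2$, that $K$ is connected, and that the cone over $K$ is area-minimizing. Suppose that the first nonzero eigenvalue of $-\Delta_K$ is $k$, and that $\calL$ has no eigenvalue in $(0,k)$. Then $K$ has nonnegative second variation for $V$.
\end{proposition}

\begin{proof}
A smooth deformation $K_t$ of $K$ can be parametrized by
\[
x\longmapsto e^{f}\frac{x+u}{\sqrt{1+|u|^2}},
\]
where $u$ is normal to $K$ in the sphere, and $f$ and $u$ are $\mathcal O(t)$ in $\calC^2$. Split $u=u_-+u_+$ according to the eigenvalues $\le0$ and $\ge k$ of $\calL$. Fix $0<\delta<1$ and put $U=u_++\min(r^{-1},\delta^{-1})\,u_-$. We fill $K_t$ by
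\[
(r,x)\longmapsto r\,e^{f}\frac{x+U}{\sqrt{1+|U|^2}},\qquad0\le r\le1 .
\]
Since $K$ is minimal, the volume elements contain no terms linear in $u$ or $U$. Recalling that $V(K)=|K|/(k+1)$, we have, up to errors $\mathcal O_\delta(t^3)$,
\begin{align*}
\frac{|K_t|}{|K|}&=\av{e^{kf}}+\frac12\av{|\nabla f|^2+u\cdot(\calL-k)u},\\
\frac{V(K_t)}{V(K)}&\le\av{e^{(k+1)f}}+\frac{k+1}2\int_0^1\av{r^2|\del_rU|^2+U\cdot(\calL-k)U}r^k\,dr .
\end{align*}
Up to an error $\mathcal O(\delta t^2)$, the last integral is
\[
\frac{\av{u_+\cdot(\calL-k)u_+}}{k+1}+\frac{\av{u_-\cdot(\calL-k+1)u_-}}{k-1}.
\]
Therefore
\begin{multline*}
2\log\frac{\calI(K_t)}{\calI(K)}\ge\Big(\av{|\nabla f|^2}-k\av{f^2}+k\av f^2\Big)\\
+\frac{\av{u_+\cdot(\calL-k)u_+}}{k+1}+\frac{\av{u_-\cdot(-\calL)u_-}}{k-1}-C\delta t^2-C_\delta|t|^3 .
\end{multline*}
The first three terms are nonnegative, and $\delta$ is arbitrary.
\end{proof}

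\begin{proof}[Proof of Theorem \ref{T3} (ii)]
The cone over $S^3(1/\sqrt2)\times S^3(1/\sqrt2)$ is area-minimizing \cite{BDG}. Here $k=6$, the spectrum of $-\Delta$ begins $0,6,12$, and $\calL=-\Delta-6$. So Proposition \ref{cones} applies.

The equilateral torus is
\[
\{z\in\CC^3:\ |z_1|=|z_2|=|z_3|=1/\sqrt3,\ \ z_1z_2z_3>0\}.
\]
Its cone is calibrated by $\Omega=\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3)$ \cite{HL}, and the spectral hypotheses are checked in Appendix 1. So it has nonnegative second variation for $V$, and by \eqref{compare} also for $V_\Omega$. The failure of stability follows from part (i) and from Theorem \ref{T2}.
\end{proof}

\section{Appendix 1}

\noindent{\bf The boundary operator of a helicoidal strip.}
We prove \eqref{lin}. A dot denotes the derivative along the deformation. By \eqref{frenet},
\[
(f\nu+uN)'=\kappa f\,e+\beta_1\nu+\beta_2N,\qquad\beta_1=f'-\tau u,\quad\beta_2=u'+\tau f .
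\]
So the length element has logarithmic derivative $\kappa f$, and $\dot e=\beta_1\nu+\beta_2N$. As $H_K=e'$,
\[
\dot H_K=(\dot e)'-\kappa f\,e'=\kappa\beta_1\,e+(\beta_1'-\tau\beta_2+\kappa^2f)\,\nu+(\beta_2'+\tau\beta_1)\,N .
\]
The conormal remains a unit vector orthogonal to $e$. The $N$ component of $\dot\nu$ is that of the derivative of the velocity in the direction $\nu$. This equals $\del_\nu u$, because the rulings are straight lines. Thus $\dot\nu=-\beta_1e+\del_\nu u\,N$. Adding $\dot h\,\nu+\kappa\dot\nu$ to $\dot H_K$ gives \eqref{lin}.

\medskip

\noindent{\bf The spectrum of the equilateral torus.}
In terms of the arguments $\theta_j$ of the $z_j$, which satisfy $\sum\theta_j=0$, the metric is $\frac13\sum d\theta_j^2$. It is flat, and the eigenvalues of $-\Delta$ are the numbers $\mu=2(a^2+ab+b^2)$ with $a,b\in\mathbb Z$. Thus $\mu\in\{0,2\}$ or $\mu\ge6$.

The torus is Legendrian, so a normal field has the form $u=g\,ix+iY$, with $g$ a function and $Y$ a tangent field. For a tangent vector $v$,
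\[
\nabla_v^\perp u=(dg(v)-Y\cdot v)\,ix+i(\nabla_vY+gv).
\]
We have $B\cdot ix=0$, and $|B|^2=2$ by the Gauss equation. The cubic form $B(v_1,v_2)\cdot iv_3$ is symmetric and trace-free on a plane, so $|B\cdot u|^2=|Y|^2$. After an integration by parts,
\[
\av{u\cdot\calL u}=\av{|\nabla g|^2+2g^2-4\nabla g\cdot Y+|\nabla Y|^2}.
\]
Divergence-free fields $Y$ contribute the eigenvalues $\mu$, and constant $g$ contributes the eigenvalue $2$. If $-\Delta\psi=\mu\psi$ with $\mu>0$, then on the span of $g=\psi$ and $Y=\nabla\psi/\sqrt\mu$ the operator has matrix
\[
\begin{pmatrix}\mu+2&-2\sqrt\mu\\-2\sqrt\mu&\mu\end{pmatrix},
\]
with eigenvalues $\mu+1\pm\sqrt{1+4\mu}$. These are $0$ and $6$ when $\mu=2$, and they are at least $2$ when $\mu\ge6$. So $\calL$ has no eigenvalue in $(0,2)$.

\section{Appendix 2}

\subsection{The weighted ratio of a large ball}
We prove the first statement of Lemma \ref{gap}. By scaling, $I_0(B_a)$ is the ratio of $B_1$ for the weight $\sqrt{y^2+c^2}$, where $c=1/a$. If $b$ is integrable on $(-1,1)$ and smooth near $0$, then as $c\to0$
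\[
\int_{-1}^1\big(\sqrt{y^2+c^2}-|y|\big)\,b(y)\,dy=b(0)\,c^2\log\frac1c+\mathcal O(c^2).
\]
Let $\omega$ be the volume of the unit ball of $\RR^{k-1}$. For the perimeter we take $b=(k-1)\,\omega\,(1-y^2)^{(k-3)/2}$, and for the volume $b=\omega\,(1-y^2)^{(k-1)/2}$. Also $A_*(B_1)=2\omega$ and $V_*(B_1)=2\omega/(k+1)$. Hence
\[
\log\frac{I_0(B_a)}\gamma=\Big(\frac{k-1}2-\frac k2\Big)\,c^2\log\frac1c+\mathcal O(c^2),
\]
which is negative for small $c$.

\subsection{The fourth order term}
We prove Lemma \ref{fourth}. Let $\phi=a\cdot x$. Taking $g=1,\phi,\phi^3$ in \eqref{eigen} gives
\[
\av\phi=0,\qquad\av{|\nabla\phi|^2}=k\av{\phi^2},\qquad\av{\phi^2|\nabla\phi|^2}=\frac k3\av{\phi^4}.
\]
Put $f=t\phi$ in \eqref{G0}. Neither average has a term of order $t$, so their terms of order $t^3$ do not affect $q_4$. In the first average, the coefficients of $t^2$ and $t^4$ are
\[
\frac{k(k+1)}2\av{\phi^2}\qquad\text{and}\qquad\frac{k^4+2k^3}{24}\av{\phi^4}-\frac18\av{|\nabla\phi|^4}.
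\]
In the second they are $\frac12(k+1)^2\av{\phi^2}$ and $\frac1{24}(k+1)^4\av{\phi^4}$. Taking logarithms, we obtain
\[
q_4(a)=-\frac{k(k^2+3k+1)}{24}\av{\phi^4}-\frac18\av{|\nabla\phi|^4}+\frac{k(k+1)^2}8\av{\phi^2}^2 .
\]

Let $S=\av{x\otimes x}$, a symmetric matrix of trace $1$. The Gaussian means of $(a\cdot x)^4$, $|\pi_Ka|^4$ and $(a\cdot Sa)^2$ are $3$, $k(k+2)$ and $1+2|S|^2$ respectively. So the mean of $q_4$ is
\begin{multline*}
\frac k8\Big(-(k^2+3k+1)-(k+2)+(k+1)^2(1+2|S|^2)\Big)\\
=-\frac k4\Big(k+1-(k+1)^2|S|^2\Big).
\end{multline*}
Finally, \eqref{eigen} with $g$ linear gives $\av{\pi_K}=kS$, so that $\av\Pi=(k+1)S$. Since $|\Pi|^2=k+1$, the last bracket equals $\av{|\Pi|^2}-|\av\Pi|^2$. This proves the lemma.

\section{Problems}

The conjecture of Morgan and Salavessa remains open for Almgren's volume in general. Our argument needs a lower bound for $V$ along radial deformations. A constant calibration or a minimizing cone provides one. What replaces them for an arbitrary area-minimizing filling?

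\medskip

\noindent We do not claim that the hypersurfaces $Q_m$ minimize area. Is there a CMC submanifold, other than a sphere, which bounds a connected, smooth and area-minimizing $Q$? For small widths a helicoidal strip is stable, and $\sigma_0$ is exactly the width at which its Jacobi field $1-s\tanh s$ vanishes on the boundary, so the bands of Theorem \ref{T1} are a borderline case.

\medskip

\noindent Which topological types occur? In particular, does some CMC knot in $\RR^3$ bound an orientable $Q$? For $k\ge2$, is there a non-round example in which $Q$ is a smooth ball?

\end{document}
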